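\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bPsi}{\overline{\Psi}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Lattice isometries between free Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

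\begin{abstract}
We study whether a Banach space $E$ can be recovered, up to linear isometry, from the free Banach lattice $FBL[E]$. This was known for spaces with smooth dual. We prove it for every Lipschitz-free space, for every Bochner space $L_1(\lambda;Z)$ with $\lambda$ atomless and $Z$ arbitrary, and for the predual of every von Neumann algebra. In each case, every lattice isometry from a free Banach lattice $FBL[F]$ onto $FBL[E]$ is induced by a linear isometry from $F$ onto $E$, with no assumption on $F$. The proofs rest on an additivity theorem which holds for all Banach spaces. In the opposite direction, we use Pitman's path transform to find two free Banach lattices which are not lattice isometric, although their sets of real-valued lattice homomorphisms agree in their bounded weak$^*$ topologies and in the norms of all linear combinations.
\end{abstract}

\maketitle

\section{Introduction}

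Every Banach space $E$ generates a free Banach lattice $FBL[E]$, through which operators on $E$ become lattice homomorphisms. This object was constructed by A.~Avil\'es, J.~Rodr\'iguez and P.~Tradacete \cite{ART}, following the work of B.~de Pagter and A.~W.~Wickstead \cite{dPW}. As with any free construction, a basic question is whether the generator can be recovered:
\begin{center}
\emph{If $FBL[E]$ and $FBL[F]$ are lattice isometric, must $E$ and $F$ be isometric?}
\end{center}
The natural place to look for $E$ is the set $\Hom(FBL[E],\R)$ of real-valued lattice homomorphisms. This set is a copy of $E^*$ which retains the norm and the bounded weak$^*$ topology, but not the addition. The problem is to get the addition back.

\bigskip

S.~Dantas, G.~Mart\'inez-Cervantes, J.~D.~Rodr\'iguez Abell\'an and A.~Rueda Zoca \cite{DMRR} asked how much the set $\Hom(X,\R)$ reveals about a Banach lattice $X$. They found lattice homomorphisms which do not attain their norm on the free Banach lattices over $L_1$-spaces and over Lipschitz-free spaces, among others. They also conjectured that $FBL[E]$ always detects which functionals on $E$ attain their norm, and a proof of this conjecture has recently been given in \cite[Theorem 5.1]{Ma}. The question displayed above was studied by T.~Oikhberg, M.~A.~Taylor, P.~Tradacete and V.~G.~Troitsky \cite[Section 10]{OTTT}, who answered it affirmatively for spaces with smooth duals. This is the closest earlier result that we know of. The composition operators involved were examined further in \cite{LT}. For complex scalars the answer is negative, because of complex conjugation \cite{dHT}.

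A space with smooth dual is strictly convex. Here we treat spaces at the other extreme, whose unit balls have large flat faces and often no extreme points at all. We obtain a complete answer for three such classes. We do not settle the question for all Banach spaces.

\bigskip

The paper is organized as follows. Section \ref{sec:background} fixes the notation. It recalls that a lattice isometry from $FBL[F]$ onto $FBL[E]$ is composition with a map $\Psi\colon E^*\to F^*$, so that our task is to prove that $\Psi$ is linear.

In Section \ref{sec:structure} we represent $E^*$ and $F^*$ as spaces of continuous functions on one compact space, in such a way that $\Psi$ only changes signs. We then show that $\Psi$ is continuous, in a weak sense, on sets which are merely bounded in a suitable $L_1$-norm.

Section \ref{sec:additivity} contains the main tool, Theorem \ref{thm:additive}, which is valid for all Banach spaces. We extend $\Psi$ to the limits of $L_1$-bounded sequences. These limits are to $E^*$ roughly what measures are to $L_\infty$. Among them we find many finite-dimensional subspaces on which the extension has to be linear.

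In Section \ref{sec:positive} we prove our main result, Theorem \ref{thm:main}. It says that $\Psi$ is linear whenever $E$ is a Lipschitz-free space, a space $L_1(\lambda;Z)$ with $\lambda$ atomless, or the predual of a von Neumann algebra. There is no restriction on the metric space, on $Z$, on the algebra, or on $F$.

In Section \ref{sec:negative} we return to the question of \cite{DMRR} and show that Theorem \ref{thm:main} cannot be proved from $\Hom(FBL[E],\R)$ alone. We construct two non-isometric Lipschitz-free spaces for which these sets are identified by a map preserving the bounded weak$^*$ topology and the norm of every linear combination.

\section{Background and Notation}\label{sec:background}

All Banach spaces are real and nonzero; complex spaces are regarded as real ones. We write $B_E$ for the closed unit ball of $E$, and $B_{E^{**}}$ always carries the $w^*$-topology. Lattice isometries are linear and surjective. For $x_1^*,\dots,x_n^*\in E^*$, put
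\[
w(x_1^*,\dots,x_n^*)=\sup_{e\in B_E}\sum_{i=1}^n|x_i^*(e)|
=\max_{u\in B_{E^{**}}}\sum_{i=1}^n|u(x_i^*)|
=\max_{\pm}\Big\|\sum_{i=1}^n\pm x_i^*\Big\|.
\]
For a positively homogeneous function $G\colon E^*\to\R$, let
\[
\|G\|=\sup\Big\{\sum_{i=1}^n|G(x_i^*)| : n\in\N,\ w(x_1^*,\dots,x_n^*)\le 1\Big\}.
\]
The functions of finite norm form a Banach lattice under the pointwise operations, and $FBL[E]$ is its closed sublattice generated by the evaluations $\delta_e(x^*)=x^*(e)$, $e\in E$. Every operator from $E$ into a Banach lattice extends to a lattice homomorphism on $FBL[E]$ with the same norm \cite[Theorem 2.4]{ART}.

A \emph{lattice polynomial in} a set $D\subseteq E$ is an element of the vector lattice generated by $\{\delta_e: e\in D\}$. Each $G\in FBL[E]$ is a uniform limit of lattice polynomials on $B_{E^*}$. Hence $G$ is $w^*$-continuous on bounded sets, and $G(x^*)$ depends only on the values of $x^*$ on a countable subset of $E$.

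By \cite[Corollary 2.6]{ART}, the set $\Hom(FBL[E],\R)$ consists of the functionals $\delta_{x^*}(G)=G(x^*)$, $x^*\in E^*$. The definition of the norm, together with testing against $|\delta_e|$, gives
\begin{equation}\label{eq:sumhom}
\Big\|\sum_{i=1}^n\delta_{x_i^*}\Big\|=w(x_1^*,\dots,x_n^*).
\end{equation}

Let $T\colon FBL[F]\to FBL[E]$ be a lattice isometry. As in \cite[Section 10]{OTTT}, its \emph{associated map} $\Psi\colon E^*\to F^*$ is defined by $\delta_{x^*}\circ T=\delta_{\Psi x^*}$. Thus
\[
(\Psi x^*)(f)=(T\delta_f)(x^*)\qquad(x^*\in E^*,\ f\in F).
\]
The map $\Psi$ is a bijection, whose inverse is the map associated with $T^{-1}$. Both maps are positively homogeneous and $w^*$-continuous on bounded sets. By \eqref{eq:sumhom},
\begin{equation}\label{eq:w}
w(\Psi x_1^*,\dots,\Psi x_n^*)=w(x_1^*,\dots,x_n^*).
\end{equation}

\begin{defn}
A Banach space $E$ is \emph{rigid} if, for every Banach space $F$ and every lattice isometry $T\colon FBL[F]\to FBL[E]$, there is a surjective linear isometry $U\colon F\to E$ such that $T\delta_f=\delta_{Uf}$ for all $f\in F$.
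\end{defn}

To prove that $E$ is rigid it suffices to show that every associated map $\Psi$ is additive. Indeed, $\Psi$ is then a surjective linear isometry which is $w^*$-continuous on bounded sets, so it is the adjoint of the required $U$.

We will use the free norm through the following approximation lemma.

\begin{lem}\label{lem:approx}
Let $D\subseteq E$ have dense linear span, let $G\in FBL[E]$ and let $\eps>0$. There are a lattice polynomial $H$ in $D$ and a sequence $(e_j)$ in $E$ such that $\sum_j\|e_j\|<\eps$ and $|G-H|\le\sum_j|\delta_{e_j}|$ pointwise.
\end{lem}

\begin{proof}
For a lattice polynomial $H$ in $E$, let $\nu(H)$ be the infimum of $\sum_j\|e_j\|$ over all finite families with $|H|\le\sum_j|\delta_{e_j}|$. This is a lattice norm with $\nu\ge\|\cdot\|$ and $\nu(\delta_e)\le\|e\|$. The contraction $e\mapsto\delta_e$ from $E$ into the $\nu$-completion extends to a contractive lattice homomorphism on $FBL[E]$, which fixes every lattice polynomial. Hence $\nu=\|\cdot\|$.

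Choose a lattice polynomial $H$ in $D$ with $\|G-H\|<\eps$, and write $G-H=\sum_kH_k$, where the $H_k$ are lattice polynomials in $E$ and $\sum_k\|H_k\|<\eps$. It remains to apply the equality $\nu(H_k)=\|H_k\|$ to each term.
\end{proof}

\section{The structure of lattice isometries and extreme points}\label{sec:structure}

In Sections \ref{sec:structure}--\ref{sec:positive} we fix a lattice isometry $T\colon FBL[F]\to FBL[E]$ with associated map $\Psi$. We first show that $\Psi$ respects each extreme point of $B_{E^{**}}$, up to a sign which may depend on the argument.

\begin{prop}\label{prop:extreme}
For every extreme point $u$ of $B_{E^{**}}$ there is $v\in B_{F^{**}}$ such that $|u(x^*)|=|v(\Psi x^*)|$ for all $x^*\in E^*$.
\end{prop}

\begin{proof}
Let $\mathcal D_E$ be the set of positively homogeneous functions $q\colon E^*\to[0,\infty)$ with $\|q\|\le1$. It is convex, and compact in the topology of pointwise convergence.

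\medskip\noindent
\textbf{Step 1}: For each $q\in\mathcal D_E$ there is a Radon probability $\lambda$ on $B_{E^{**}}$ such that $q(x^*)\le\int|u'(x^*)|\,d\lambda(u')$ for all $x^*\in E^*$.
\medskip

This is Pietsch's domination argument \cite{Pietsch}. The functions
\[
u'\longmapsto\sum_{i=1}^n\big(|u'(x_i^*)|-q(x_i^*)\big)
\]
form a convex cone in $C(B_{E^{**}})$ which misses the open cone of strictly negative functions. A normalized separating functional is the required $\lambda$.

\medskip\noindent
\textbf{Step 2}: If $q_1,q_2\in\mathcal D_E$ and $|u|\le\frac12(q_1+q_2)$, then $q_1=q_2=|u|$.
\medskip

Take $\lambda_1,\lambda_2$ from Step 1 and put $\lambda=\frac12(\lambda_1+\lambda_2)$. By the Hahn--Banach theorem in $L_1(\lambda)$, there is a Borel function $\theta$ with $|\theta|\le1$ and $u=\int\theta(u')u'\,d\lambda(u')$ in the $w^*$-sense. Add to $\frac{1+\theta}2\lambda$ the image of $\frac{1-\theta}2\lambda$ under $u'\mapsto-u'$. The result is a probability with barycenter $u$. As $u$ is extreme, it is the point mass at $u$ \cite[Proposition 1.4]{Phelps}. So $\lambda_1$ and $\lambda_2$ are carried by $\{u,-u\}$. This gives $q_1,q_2\le|u|$, and equality follows.

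\medskip

By \eqref{eq:w}, the compact set $\mathcal C=\{|v\circ\Psi| : v\in B_{F^{**}}\}$ is contained in $\mathcal D_E$, and $|u|\circ\Psi^{-1}\in\mathcal D_F$. Step 1, applied in $F$, yields $q\in\overline{\operatorname{conv}}\,\mathcal C$ with $|u|\le q$. By Step 2, $q=|u|$ and this function is an extreme point of $\overline{\operatorname{conv}}\,\mathcal C$. Milman's theorem gives $|u|\in\mathcal C$.
\end{proof}

Let $K_E$ be the $w^*$-closure of the set of extreme points of $B_{E^{**}}$, and define
\[
K=\{(u,v)\in K_E\times B_{F^{**}} : |u(x^*)|=|v(\Psi x^*)|\text{ for all }x^*\in E^*\}.
\]
This set is compact, and it projects onto $K_E$ by Proposition \ref{prop:extreme}. We regard $x^*\in E^*$ and $y^*\in F^*$ as the continuous functions $(u,v)\mapsto u(x^*)$ and $(u,v)\mapsto v(y^*)$ on $K$. Then
\begin{equation}\label{eq:modulus}
|\Psi x^*|=|x^*|\quad\text{on }K.
\end{equation}
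In this way $E^*$ embeds linearly and isometrically into $C(K)$. So does $F^*$, because $\Psi$ is a norm-preserving bijection.

In finite dimensions, an identity such as \eqref{eq:modulus} forces linearity.

\begin{lem}\label{lem:sign}
Let $\psi\colon V\to W$ be a continuous surjection between finite-dimensional spaces. If $\ell\in V^*$ and $\ell'\in W^*$ satisfy $|\ell'\circ\psi|=|\ell|$, then $\ell'\circ\psi=\ell$ or $\ell'\circ\psi=-\ell$.
\end{lem}

\begin{proof}
We may assume $\ell\ne0$, so that $\ell'\ne0$. The sign of $\ell'\circ\psi$ is constant on $\{\ell>0\}$ and on $\{\ell<0\}$. The two signs differ, since $\ell'\circ\psi$ maps onto $\R$.
\end{proof}

This argument does not apply to $\Psi$ directly, since $v\circ\Psi$ is not known to be continuous when $v\in F^{**}\setminus F$. In fact, the example in Section \ref{sec:negative} has all the properties of $\Psi$ used so far. The next lemma is where we use that $T\delta_f$ belongs to $FBL[E]$.

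\begin{lem}\label{lem:control}
Let $D\subseteq E$ have dense linear span, let $P\colon D\to D$ be any map, and let $f_0\in F$. There are countable sets $E_0\subseteq D$ and $F_0\subseteq F$, with $P(E_0)\subseteq E_0$ and $f_0\in F_0$, and a finite positive Radon measure $\mu$ on $K$, such that the seminorm $p=\int_K|\cdot|\,d\mu$ has the following properties.
\begin{itemize}
\item[(a)] For each $e\in E_0$ there is $C>0$ such that $|x^*(e)|\le C\,p(x^*)$ for all $x^*\in E^*$.
\item[(b)] For each $f\in F_0$ and $\eps>0$ there is a lattice polynomial $H$ in $E_0$ such that
\[
|(\Psi x^*)(f)-H(x^*)|\le\eps\,p(x^*)\quad\text{for all }x^*\in E^*.
\]
\item[(c)] Both statements remain true if we interchange $(E,E_0)$ with $(F,F_0)$ and replace $\Psi$ by $\Psi^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
Since $E^*\subseteq C(K)$ isometrically, each $e\in E$ admits a positive Radon measure $\mu_e$ of mass at most $\|e\|$ with $|x^*(e)|\le\int|x^*|\,d\mu_e$ for all $x^*$. Choose $\mu_f$ for $f\in F$ in the same way.

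Let $f\in F$ and $n\in\N$. Apply Lemma \ref{lem:approx} to $T\delta_f$ and add up the measures $\mu_{e_j}$. We obtain a lattice polynomial $H_{f,n}$ in a finite subset of $D$, and a positive measure $\mu_{f,n}$ of mass at most $4^{-n}$, such that
\[
|(\Psi x^*)(f)-H_{f,n}(x^*)|\le\int|x^*|\,d\mu_{f,n}\le2^{-n}\int|x^*|\,d\nu_f,
\]
where $\nu_f=\mu_f+\sum_k2^k\mu_{f,k}$. Using $T^{-1}$, we likewise associate with each $e\in E$ lattice polynomials $H_{e,n}$ in finite subsets of $F$ and a finite measure $\nu_e\ge\mu_e$.

Starting from $f_0$ and closing off in countably many steps, we find countable sets $E_0\subseteq D$ and $F_0\ni f_0$ with three properties: $P(E_0)\subseteq E_0$; each $H_{f,n}$ with $f\in F_0$ is a lattice polynomial in $E_0$; and each $H_{e,n}$ with $e\in E_0$ is a lattice polynomial in $F_0$. Let $\mu$ be a norm-convergent sum of strictly positive multiples of the measures $\nu_e$, $e\in E_0$, and $\nu_f$, $f\in F_0$.
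\end{proof}

\section{An additivity theorem for arbitrary Banach spaces}\label{sec:additivity}

Throughout this section, $E_0$, $F_0$, $\mu$ and $p$ are as in Lemma \ref{lem:control}. Note that $p(\Psi x^*)=p(x^*)$, by \eqref{eq:modulus}.

For $\xi\in\R^{E_0}$ and a sequence $(x_n^*)$ in $E^*$, we write $x_n^*\rightharpoonup\xi$ if $\sup_np(x_n^*)<\infty$ and $x_n^*(e)\to\xi(e)$ for all $e\in E_0$. The sequence need not be norm bounded. Let $\cX$ be the vector space of all such limits, with the (metrizable) topology of pointwise convergence, and put
\[
N(\xi)=\inf\big\{\liminf_np(x_n^*) : x_n^*\rightharpoonup\xi\big\}\qquad(\xi\in\cX).
\]
By Lemma \ref{lem:control}(a) and a diagonal argument, $N$ is a norm, the infimum is attained, and the sets $\{N\le c\}$ are compact. Define $\cY\subseteq\R^{F_0}$ and its norm $N$ in the same way.

A lattice polynomial in $E_0$ may be viewed as a continuous function on $\cX$. Hence Lemma \ref{lem:control}(b) shows that $x_n^*\rightharpoonup\xi$ implies $\Psi x_n^*\rightharpoonup\bPsi\xi$, for an element $\bPsi\xi\in\cY$ which depends only on $\xi$. With $f$, $\eps$ and $H$ as there, we have
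\[
|(\bPsi\xi)(f)-H(\xi)|\le\eps N(\xi).
\]
It follows that $\bPsi\colon\cX\to\cY$ is continuous on $N$-bounded sets. By Lemma \ref{lem:control}(c), it is a bijection whose inverse has the same property. Clearly $\bPsi(x^*|_{E_0})=(\Psi x^*)|_{F_0}$.

\bigskip

Fix a free ultrafilter $\mathcal U$ on $\N$. Given a $p$-bounded sequence $\bz=(z_n^*)$ in $E^*$, let $\mathcal I(\bz)$ be the vector space of all sequences $\bx=(x_n^*)$ in $E^*$ for which there is a constant $C$ with
\[
|x_n^*|\le C|z_n^*|\quad\text{on $K$, for all }n\in\N.
\]
Put $(\pi\bx)(e)=\lim_{\mathcal U}x_n^*(e)$ for $e\in E_0$. Passing to a subsequence, we see that $\pi\bx\in\cX$ and
\begin{equation}\label{eq:lsc}
N(\pi\bx)\le\lim_{\mathcal U}p(x_n^*).
\end{equation}
We write $V(\bz)=\pi(\mathcal I(\bz))$, which is a linear subspace of $\cX$.

\begin{prop}\label{prop:finitedim}
If $V(\bz)$ is finite-dimensional, then $\bPsi$ is linear on $V(\bz)$.
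\end{prop}

\begin{proof}
Write $\mathcal I=\mathcal I(\bz)$ and $V=V(\bz)$. Let $\mathcal J$ be the vector space of sequences in $F^*$ dominated in the same way by $(|z_n^*|)$. Let $\pi'\colon\mathcal J\to\cY$ be the limit along $\mathcal U$, and put $W=\pi'(\mathcal J)$. By \eqref{eq:modulus}, termwise application of $\Psi$ is a bijection from $\mathcal I$ onto $\mathcal J$. By Lemma \ref{lem:control}(b), $\pi'\Psi=\bPsi\pi$. So $\bPsi$ is a continuous bijection from $V$ onto $W$. Its inverse maps each finite-dimensional subspace of $W$ continuously and injectively into $V$. By invariance of domain, $W$ is finite-dimensional.

We will lift $V$ and $W$ linearly into one function space, without losing \eqref{eq:modulus}. For this we use the ultraproduct construction of \cite{DK}. By Kakutani's theorem, the Banach lattice of uniformly bounded sequences $(g_n)$ of Borel functions on $K$ is a space $C(\Omega)$. The positive functional
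\[
(g_n)\longmapsto\lim_{\mathcal U}\int_Kg_n|z_n^*|\,d\mu
\]
is given by a finite measure $\tau$ on $\Omega$. For $\bx\in\mathcal I$, let $J\bx\in L_2(\tau)$ be the class of the sequence $(x_n^*/|z_n^*|)$, where $0/0=0$. Define $J'\colon\mathcal J\to L_2(\tau)$ by the same formula. These maps are linear, and \eqref{eq:modulus} and the analogue of \eqref{eq:lsc} give
\begin{equation}\label{eq:J}
|J'\Psi\bx|=|J\bx|,\qquad N(\pi'\by)\le\|J'\by\|_{L_1(\tau)}\qquad(\bx\in\mathcal I,\ \by\in\mathcal J).
\end{equation}

For $\xi=\pi\bx\in V$, let $L\xi$ be the orthogonal projection of $J\bx$ onto $J(\ker\pi)^\perp$. This defines a linear map $L\colon V\to L_2(\tau)$ with
\[
\|L\xi\|_2=\inf\{\|J\bx\|_2:\pi\bx=\xi\}.
\]
By Pythagoras' theorem, $J\bx_k\to L\xi$ for every minimizing sequence $(\bx_k)$. Define $L'\colon W\to L_2(\tau)$ similarly. It is injective, by the second part of \eqref{eq:J}.

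Now $\Psi$ maps $\{\bx:\pi\bx=\xi\}$ onto $\{\by:\pi'\by=\bPsi\xi\}$. By the first part of \eqref{eq:J}, it carries minimizing sequences to minimizing sequences, and in the limit we obtain
\[
|L'\bPsi\xi|=|L\xi|\qquad(\xi\in V).
\]
Choosing representatives for the images of bases of $V$ and $W$, write $(L\xi)(\omega)=\ell_\omega(\xi)$ and $(L'\eta)(\omega)=\ell'_\omega(\eta)$, with $\ell_\omega\in V^*$ and $\ell'_\omega\in W^*$. For almost every $\omega$, the equality $|\ell'_\omega\circ\bPsi|=|\ell_\omega|$ holds on a countable dense subset of $V$, and so on all of $V$. By Lemma \ref{lem:sign}, $\ell'_\omega\circ\bPsi$ is linear for these $\omega$. Thus $L'\bPsi$ is linear on $V$. Since $L'$ is injective, so is $\bPsi$.
\end{proof}

The next lemma provides many sequences to which Proposition \ref{prop:finitedim} applies. Its proof adapts the extreme point argument of L.~E.~Dubins \cite{Dubins}.

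\begin{lem}\label{lem:dubins}
Let $\xi_0\in\cX$ and let $A\subseteq E_0$ be finite. There are $\xi\in\cX$ and a sequence $\bz=(z_n^*)$ with $z_n^*\rightharpoonup\xi$ such that
\[
\xi|_A=\xi_0|_A,\qquad N(\xi)\le N(\xi_0),\qquad\dim V(\bz)\le|A|.
\]
\end{lem}

\begin{proof}
The points at which $N$ attains its minimum on $\{\xi\in\cX:\xi|_A=\xi_0|_A\}$ form a nonempty compact convex set $Q$. Let $\xi$ be an extreme point of $Q$, and choose $z_n^*\rightharpoonup\xi$ with $p(z_n^*)\to N(\xi)$.

It suffices to show that restriction to $A$ is injective on $V(\bz)$. Suppose that $\bx\in\mathcal I(\bz)$ and that $\zeta=\pi\bx$ vanishes on $A$. After scaling, $|x_n^*|\le|z_n^*|$ for all $n$. Then $|z_n^*+x_n^*|+|z_n^*-x_n^*|=2|z_n^*|$ on $K$. Integrating and using \eqref{eq:lsc}, we get
\[
N(\xi+\zeta)+N(\xi-\zeta)\le2N(\xi).
\]
Both $\xi+\zeta$ and $\xi-\zeta$ agree with $\xi_0$ on $A$, so both belong to $Q$. Hence $\zeta=0$.
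\end{proof}

\begin{defn}
A map $R\colon E^*\to E^*$, not necessarily linear, is \emph{admissible} if
\begin{itemize}
\item[(i)] there is $C>0$ such that $|u(Rx^*)|\le C|u(x^*)|$ for all $u\in K_E$ and $x^*\in E^*$;
\item[(ii)] for each $e\in E_0$ there are $e_1,\dots,e_k\in E_0$ and a continuous function $\theta\colon\R^k\to\R$ such that $(Rx^*)(e)=\theta(x^*(e_1),\dots,x^*(e_k))$ for all $x^*\in E^*$.
\end{itemize}
\end{defn}

The formulas in (ii) define a continuous map $\overline R\colon\cX\to\cX$ such that $Rx_n^*\rightharpoonup\overline R\xi$ whenever $x_n^*\rightharpoonup\xi$. By (i), $N(\overline R\xi)\le CN(\xi)$.

\begin{thm}\label{thm:additive}
If $R_1$ and $R_2$ are admissible, then
\[
\bPsi(\overline R_1\xi+\overline R_2\xi)=\bPsi(\overline R_1\xi)+\bPsi(\overline R_2\xi)\qquad\text{for all }\xi\in\cX.
\]
\end{thm}

\begin{proof}
Suppose first that $z_n^*\rightharpoonup\xi$ and that $V(\bz)$ is finite-dimensional. The sequences $(R_1z_n^*)$ and $(R_2z_n^*)$ belong to $\mathcal I(\bz)$, so $\overline R_1\xi$ and $\overline R_2\xi$ belong to $V(\bz)$. The identity then follows from Proposition \ref{prop:finitedim}.

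Apply Lemma \ref{lem:dubins} to finite sets which increase to $E_0$. It shows that every element of $\cX$ is the limit of an $N$-bounded sequence of points of the kind just considered. Both sides of the identity are continuous on $N$-bounded sets, and the result follows.
\end{proof}

The conclusion is an exact identity, in which the constants $C$ of $R_1$ and $R_2$ play no role. This will be essential for Lipschitz-free spaces.

\section{Banach spaces which are determined by their free Banach lattices}\label{sec:positive}

Let $(M,d)$ be a metric space with a base point, and let $\Lip_0(M)$ be the space of real Lipschitz functions vanishing at that point, normed by the Lipschitz constant. The \emph{Lipschitz-free space} $\cF(M)$ is the closed span of the point evaluations $\ev_t$, $t\in M$, in $\Lip_0(M)^*$. Its dual is $\Lip_0(M)$, and its unit ball is the closed convex hull of the \emph{molecules} $(\ev_s-\ev_t)/d(s,t)$, $s\ne t$ (see \cite[Chapter 3]{Weaver}).

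We state the main result now and prove its three parts in turn.

\begin{thm}\label{thm:main}
The following Banach spaces are rigid:
\begin{enumerate}
\item the Lipschitz-free space $\cF(M)$, for every metric space $M$;
\item the Bochner space $L_1(\lambda;Z)$, for every atomless $\sigma$-finite measure $\lambda$ and every Banach space $Z$;
\item the predual of every von Neumann algebra.
\end{enumerate}
In particular, if $E$ is one of these spaces and $F$ is any Banach space, then $FBL[E]$ and $FBL[F]$ are lattice isometric if and only if $E$ and $F$ are linearly isometric.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $E=\cF(M)$ and fix $f_0\in F$. Apply Lemma \ref{lem:control} with $D=\{\ev_t:t\in M\}$ and with $P$ the identity. We identify $E_0$ with a countable set $M_0\subseteq M$, so that $\cX$ is a space of functions on $M_0$.

By the theorems of Goldstine and Milman, $K_E$ lies in the $w^*$-closure of the set of molecules. Let $\theta\colon\R\to\R$ be Lipschitz with $\theta(0)=0$, and let $g\in\Lip_0(M)$. The inequality
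\begin{equation}\label{eq:chain}
|u(\theta\circ g)|\le\Lip(\theta)\,|u(g)|
\end{equation}
holds when $u$ is a molecule, and so for all $u\in K_E$. Therefore $Rg=\theta\circ g$ is an admissible map, and $\overline R\xi=\theta\circ\xi$.

\medskip\noindent
\textbf{Step 1}: If $\xi_1,\xi_2\in\cX$ take finitely many values, then $\bPsi(\xi_1+\xi_2)=\bPsi\xi_1+\bPsi\xi_2$.
\medskip

Choose $c\in\R$ such that $(a,b)\mapsto a+cb$ is injective on the finite set
\[
\{(\xi_1(t),\xi_2(t)):t\in M_0\}\cup\{(0,0)\},
\]
and put $\xi=\xi_1+c\xi_2\in\cX$. By piecewise linear interpolation, there are Lipschitz functions $\theta_1,\theta_2$ vanishing at $0$ such that $\xi_i=\theta_i\circ\xi$. Now apply Theorem \ref{thm:additive}.

\medskip\noindent
\textbf{Step 2}: For each $g\in\Lip_0(M)$, the function $g|_{M_0}$ is a pointwise limit of elements $\xi\in\cX$ which take finitely many values and satisfy $N(\xi)\le p(g)$.
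\medskip

This is a form of the coarea formula. By \eqref{eq:chain}, truncation does not increase $p$, so we may assume that $g$ is bounded. Fix $\eps>0$. For $0\le k<n$, define
\[
I_{k,n}=\Big[\frac{k\eps}n,\frac{(k+1)\eps}n\Big)+\eps\Z,\qquad
\theta_{k,n}(r)=n\int_0^r\chi_{I_{k,n}}(s)\,ds.
\]
Each $\theta_{k,n}$ is Lipschitz and nondecreasing, and it satisfies
\[
\theta_{k,n}(0)=0,\qquad\theta_{k,n}(r+\eps)=\theta_{k,n}(r)+\eps,\qquad|\theta_{k,n}(r)-r|\le\eps.
\]
The average of these functions over $k$ is the identity. By monotonicity,
\[
\frac1n\sum_{k=0}^{n-1}|u(\theta_{k,n}\circ g)|=|u(g)|
\]
for every molecule $u$, and hence for every $u\in K_E$. Integrating against $\mu$, we find $k_n$ such that $p(\theta_{k_n,n}\circ g)\le p(g)$.

Pass to a subsequence along which $k_n\eps/n$ tends to some $s\in[0,\eps]$ and $\theta_{k_n,n}(s)$ tends to some $c$. At every point of $[0,\eps]\setminus\{s\}$, the functions $\theta_{k_n,n}$ tend to $0$ or to $\eps$. So they converge pointwise on $\R$ to a function $\theta$ with values in $\eps\Z\cup(c+\eps\Z)$. Then $\xi=\theta\circ g|_{M_0}$ belongs to $\cX$, and we have $N(\xi)\le p(g)$ and $|\xi-g|\le\eps$ on $M_0$. As $g$ is bounded, $\xi$ takes finitely many values.

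\medskip

Since $\bPsi$ is continuous on $N$-bounded sets, the two steps give
\[
\Psi(g_1+g_2)(f_0)=(\Psi g_1)(f_0)+(\Psi g_2)(f_0)\qquad(g_1,g_2\in\Lip_0(M)).
\]
As $f_0$ was arbitrary, $\Psi$ is additive.
\end{proof}

For the other two parts, recall that a linear projection $P$ on $E$ is an \emph{$L$-projection} if $\|e\|=\|Pe\|+\|e-Pe\|$ for all $e\in E$. In that case $P^{**}$ is an $L$-projection on $E^{**}$, and so $P^{**}u\in\{0,u\}$ for every extreme point $u$ of $B_{E^{**}}$ (see \cite[Section I.1]{HWW}). In the next two lemmas $E$ is arbitrary.

\begin{lem}\label{lem:Lproj}
If $P$ is an $L$-projection on $E$, then $\Psi x^*=\Psi(P^*x^*)+\Psi(x^*-P^*x^*)$ for all $x^*\in E^*$.
\end{lem}

\begin{proof}
Given $f_0\in F$, apply Lemma \ref{lem:control} with $D=E$ and with this $P$. The maps $P^*$ and $I-P^*$ are admissible with $C=1$. By Theorem \ref{thm:additive}, the two sides agree at $f_0$.
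\end{proof}

\begin{lem}\label{lem:atomless}
Let $\Sigma$ be a $\sigma$-algebra on a set $S$, and let $(P_A)_{A\in\Sigma}$ be $L$-projections on $E$ with $P_{A\cup B}=P_A+P_B$ for disjoint $A$ and $B$. Suppose that $A\mapsto\|P_Ae\|$ is an atomless measure for every $e\in E$. Then $\Psi$ is additive on the range of $P_S^*$.
\end{lem}

\begin{proof}
Fix $f\in F$ and put $G=T\delta_f$. Let $x_1^*,x_2^*$ be in the range of $P_S^*$, and define $m_i(A)=G(P_A^*x_i^*)$. By Lemma \ref{lem:Lproj}, $m_i$ is finitely additive. If $A_n\downarrow\emptyset$, then $(P_{A_n}^*x_i^*)$ is bounded and $w^*$-null, so $m_i(A_n)\to0$. Hence $m_i$ is a finite signed measure.

The function $G$ depends only on countably many coordinates $e_k\in B_E$. Therefore $m_i$ is absolutely continuous with respect to the atomless finite measure $A\mapsto\sum_k2^{-k}\|P_Ae_k\|$, and so it is atomless. The signed measures $A\mapsto x_i^*(P_Ae)$, $e\in E$, are atomless as well.

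Let $D\subseteq E$ be finite. By Lyapunov's convexity theorem, there is $A\in\Sigma$ on which $m_1$, $m_2$ and the measures $x_i^*(P_{(\cdot)}e)$, for $e\in D$ and $i=1,2$, all take half of their value on $S$. The functional $x_D^*=P_A^*x_1^*+P_{S\setminus A}^*x_2^*$ agrees with $\frac12(x_1^*+x_2^*)$ on $D$. By Lemma \ref{lem:Lproj},
\[
G(x_D^*)=m_1(A)+m_2(S\setminus A)=\tfrac12\big(G(x_1^*)+G(x_2^*)\big).
\]
The net $(x_D^*)$ is bounded and $w^*$-converges to $\frac12(x_1^*+x_2^*)$. By continuity and positive homogeneity, $G(x_1^*+x_2^*)=G(x_1^*)+G(x_2^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Apply Lemma \ref{lem:atomless} to $P_Ae=\chi_Ae$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
We refer to \cite{Takesaki} for the standard facts on operator algebras used below. By taking real parts, we identify $E^*$ with a von Neumann algebra $\mathcal M$. Multiplication by a central projection of $\mathcal M$ is the adjoint of an $L$-projection on $E$. Let $(c_i)$ be the minimal central projections and put $c=1-\sum_ic_i$. By Lemma \ref{lem:Lproj} and $w^*$-continuity on bounded sets,
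\[
\Psi a=\Psi(ca)+\sum_i\Psi(c_ia)\qquad(a\in\mathcal M),
\]
where the sum converges in the $w^*$-topology.

If $c\ne0$, the center of $c\mathcal M$ is a space $L_\infty(\lambda)$ with $\lambda$ atomless. For $e\in E$ we have $\|\chi_Ae\|=|e|(\chi_A)$, and this is an atomless measure because the positive functional $|e|$ is normal. By Lemma \ref{lem:atomless}, $\Psi$ is additive on $c\mathcal M$. It remains to prove that $\Psi$ is additive on each factor $\mathcal N=c_i\mathcal M$.

\medskip\noindent
\textbf{Claim}: If $a_1,\dots,a_4\in\mathcal N$ are nonzero, then some extreme point of $B_{E^{**}}$ vanishes at none of them.
\medskip

A factor is a prime algebra, so $a_1b_1a_2b_2a_3b_3a_4\ne0$ for suitable $b_j\in\mathcal N$. Take an irreducible representation $\rho$ of $\mathcal M$ which does not annihilate this product. Then $\rho(a_j)\ne0$ for all $j$, so there are unit vectors $h,h'$ with $\operatorname{Re}\langle\rho(a_j)h,h'\rangle\ne0$ for all $j$. By Kadison's transitivity theorem, $h'=\rho(b)h$ for a unitary $b\in\mathcal M$. The functional $a\mapsto\langle\rho(a)h,h'\rangle$ is thus a pure state composed with the isometry $a\mapsto b^*a$. Its real part is the required extreme point.

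\medskip

Let $P$ be the $L$-projection with $P^*a=c_ia$. Then $\mathcal N$ is the common kernel of the extreme points $u$ of $B_{E^{**}}$ with $P^{**}u=0$. By \eqref{eq:modulus}, $\Psi(\mathcal N)$ consists of the elements of $F^*$ which vanish on a certain subset of $K$. Hence it is a linear subspace. Its dimension is at least two, since $\mathbb C c_i$ injects continuously into it.

Let $W=\spn\{y_1^*,y_2^*\}$ be a two-dimensional subspace of $\Psi(\mathcal N)$, and put $a_j=\Psi^{-1}y_j^*$. Let $s,t\in\R$ and $a=\Psi^{-1}(sy_1^*+ty_2^*)$. By \eqref{eq:modulus}, every $u\in K_E$ vanishes at one of the four elements $a\pm sa_1\pm ta_2$. By the Claim, one of these elements is zero. So $\Psi^{-1}$ maps $W$ continuously and injectively into the real span $V$ of $a_1$ and $a_2$. By invariance of domain and positive homogeneity, it maps $W$ onto $V$. Lemma \ref{lem:sign}, applied at each point of $K$, shows that $\Psi^{-1}$ is linear on $W$. Since $W$ was arbitrary, $\Psi$ is linear on $\mathcal N$.
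\end{proof}

\section{Free Banach lattices which are not determined by their lattice homomorphisms}\label{sec:negative}

The topology of $\Hom(FBL[E],\R)$ and the norms of sums of its elements give two pieces of information about $\Psi$: its $w^*$-continuity on bounded sets and the identity \eqref{eq:w}. We now show that these are not enough, even for Lipschitz-free spaces over very simple compact sets.

\begin{thm}\label{thm:pitman}
There are compact metric spaces $M$ and $M'$ such that $E=\cF(M)$ and $F=\cF(M')$ have the following properties.
\begin{enumerate}
\item There is a positively homogeneous bijection $\Psi\colon E^*\to F^*$ which satisfies \eqref{eq:w} and restricts to a $w^*$-homeomorphism from $B_{E^*}$ onto $B_{F^*}$.
\item $E$ and $F$ are not linearly isometric, and $FBL[E]$ and $FBL[F]$ are not lattice isometric.
\end{enumerate}
\end{thm}

\begin{rem}
Linearly independent lattice homomorphisms are disjoint \cite[Lemma 3.1]{DMRR}. Together with \eqref{eq:sumhom}, this shows that the bijection $\delta_{x^*}\mapsto\delta_{\Psi x^*}$ given by (1) preserves the norms of all linear combinations. So it extends to a lattice isometry between the closed spans of $\Hom(FBL[E],\R)$ and $\Hom(FBL[F],\R)$. It is also a $w^*$-homeomorphism between bounded sets of lattice homomorphisms.
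\end{rem}

The construction uses the transform introduced by J.~W.~Pitman \cite{Pitman}. For a continuous function $h\colon[0,1]\to\R$ with $h(0)=0$, it is given by
\[
(\mathcal Ph)(t)=h(t)-2\min_{s\le t}h(s).
\]
We need its inversion formula, which is the one-dimensional case of \cite[Proposition 2.2]{BBO}.

\begin{prop}\label{prop:BBO}
The map $h\mapsto(\mathcal Ph,h(1))$ is a bijection onto the set of pairs $(H,\rho)$, where $H\colon[0,1]\to[0,\infty)$ is continuous, $H(0)=0$ and $|\rho|\le H(1)$. Its inverse is given by
\[
h(t)=H(t)-\min\Big\{H(1)-\rho,\ 2\min_{s\ge t}H(s)\Big\}.
\]
\end{prop}

Both formulas are positively homogeneous, continuous for uniform convergence, and send Lipschitz functions to Lipschitz functions. Moreover, if $h$ is Lipschitz, then
\begin{equation}\label{eq:slope}
|(\mathcal Ph)'|=|h'|\quad\text{almost everywhere}.
\end{equation}
Indeed, the Lipschitz function $m(t)=\min_{s\le t}h(s)$ is locally constant on $\{h>m\}$, and $m'=h'$ almost everywhere on $\{h=m\}$.

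\begin{proof}[Proof of Theorem \ref{thm:pitman}]
For $\alpha=(\alpha_1,\alpha_2,\alpha_3)\in(0,\infty)^3$, let $M_\alpha$ consist of a base point and a second point, joined by three arcs of lengths $\alpha_1,\alpha_2,\alpha_3$, with the path metric. Parametrize each arc by $[0,1]$ at constant speed, starting from the base point. Write the restriction of $g\in\Lip_0(M_\alpha)$ to the $j$-th arc as $\alpha_jh_j$. This identifies $\Lip_0(M_\alpha)$ with the triples of Lipschitz functions on $[0,1]$ such that
\[
h_j(0)=0,\qquad\alpha_1h_1(1)=\alpha_2h_2(1)=\alpha_3h_3(1)=:r.
\]
The norm is $\max_j\|h_j'\|_\infty$, and on bounded sets the $w^*$-topology is that of uniform convergence. Let $S$ be the disjoint union of three copies of $[0,1]$. Taking derivatives identifies $\Lip_0(M_\alpha)$ isometrically with a subspace $X_\alpha$ of $L_\infty(S)$, in which
\begin{equation}\label{eq:winfty}
w(x_1,\dots,x_n)=\Big\|\sum_{i=1}^n|x_i|\Big\|_\infty.
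\end{equation}
We take $M=M_\alpha$ and $M'=M_\beta$, where $\alpha=(1,1,1)$ and $\beta=(1,1,2)$.

\medskip

(1) By Proposition \ref{prop:BBO}, the elements of $\Lip_0(M_\alpha)$ are parametrized by the nonnegative Lipschitz functions $H_j=\mathcal Ph_j$, which vanish at $0$, and the number $r$. The only constraint is
\[
|r|\le\Lambda_\alpha:=\min_j\alpha_jH_j(1).
\]
Note that $\Lambda_\alpha\le\Lambda_\beta\le2\Lambda_\alpha$. In these coordinates, define
\[
\Psi(H_1,H_2,H_3,r)=\Big(H_1,H_2,H_3,\frac{\Lambda_\beta}{\Lambda_\alpha}\,r\Big),
\]
where the last entry is $0$ if $\Lambda_\alpha=0$. This is a positively homogeneous bijection onto $\Lip_0(M_\beta)$, and it is a homeomorphism for uniform convergence. By \eqref{eq:slope}, it leaves each $|h_j'|$ unchanged. So \eqref{eq:w} follows from \eqref{eq:winfty}.

\medskip

(2) By Theorem \ref{thm:main}(1), it suffices to show that there is no surjective linear isometry $U\colon X_\alpha\to X_\beta$. Suppose that $U$ is one. It preserves the quantities \eqref{eq:winfty}.

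Every nonnegative function in $L_\infty(S)$ is the modulus of an element of $X_\alpha\cap X_\beta$: change its sign once on each interval, so that all three integrals vanish. Also, nonnegative functions $a,b\in L_\infty(S)$ are equal as soon as $\|a+c\|_\infty=\|b+c\|_\infty$ for all $c\ge0$, as one sees by taking for $c$ large multiples of characteristic functions. It follows that, for $x,x_1,x_2\in X_\alpha$,
\[
|x|=|x_1|+|x_2|\quad\Longleftrightarrow\quad|Ux|=|Ux_1|+|Ux_2|.
\]
Thus $|x|\mapsto|Ux|$ is a well-defined, additive, norm-preserving bijection of the positive cone of $L_\infty(S)$. It extends to a lattice isometry $J$ of $L_\infty(S)$, and such a map is multiplicative and $w^*$-continuous.

Fix $x_0\in X_\alpha$ with $|x_0|=1$. Polarizing the identity $(Ux)^2=J(x^2)$ gives $Ux\cdot Ux_0=J(xx_0)$. Hence $U$ is the restriction of the surjective $w^*$-continuous isometry $x\mapsto Ux_0\cdot J(xx_0)$ of $L_\infty(S)$. Consequently, the preannihilators of $X_\alpha$ and $X_\beta$ in $L_1(S)$ are isometric.

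The preannihilator of $X_\alpha$ is the plane $\{c\in\R^3:c_1+c_2+c_3=0\}$ with the norm $\sum_j\alpha_j|c_j|$. Its unit ball is the hexagon with vertices
\[
\pm\frac{(1,-1,0)}{\alpha_1+\alpha_2},\qquad\pm\frac{(0,1,-1)}{\alpha_2+\alpha_3},\qquad\pm\frac{(-1,0,1)}{\alpha_3+\alpha_1}.
\]
Up to a scalar, there is one linear relation between these three vectors, and its coefficients are the three denominators. The triple of denominators, up to order and proportionality, is therefore an isometric invariant. It equals $(2,2,2)$ for $\alpha$ and $(2,3,3)$ for $\beta$, which is a contradiction.
\end{proof}

\bigskip

We do not know whether every Banach space is rigid. The results of Sections \ref{sec:structure} and \ref{sec:additivity} hold in full generality, but Lemma \ref{lem:dubins} approximates only one point of $\cX$ at a time, whereas additivity concerns two. For Lipschitz-free spaces we closed this gap by encoding two functions in a single one. By Proposition \ref{prop:finitedim}, a positive answer would follow in general if every pair of points of $\cX$ were the limit of an $N$-bounded sequence of pairs, each contained in a finite-dimensional space $V(\bz)$.

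\end{document}
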